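\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathfrak a}
\newcommand{\V}{\widehat V}
\newcommand{\jb}{\bar\jmath}
\newcommand{\sig}{\operatorname{sig}}

\title{A SHARP NO-GHOST THEOREM FOR STRINGS ON AdS$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The no-ghost theorem for strings on ${\rm SU}(1,1)={\rm AdS}_3$ is extended beyond the range in which the coset ${\rm SU}(1,1)/{\rm U}(1)$ is unitary. For level $k>2$ and positive internal weight, a necessary and sufficient condition for the absence of ghosts is obtained, with any spectral flow and with no unitarity assumption on the base representation. It includes a new family of singly wound sectors. For $0<k<2$, where the coset has negative central charge, ghost-free winding sectors are shown to exist precisely at $k=1$ and at a discrete series of levels corresponding to the unitary minimal models. The Neveu-Schwarz winding sectors of the fermionic string are also classified.
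\end{abstract}

\section{Introduction}

A covariantly quantized string has states of negative norm. In flat space the no-ghost theorem \cite{GT} guarantees that none of them is \emph{physical}, that is, none obeys
\begin{equation}\label{phys}
L_0|\psi\rangle=|\psi\rangle ,\qquad L_n|\psi\rangle=0\quad(n>0)
\end{equation}
for the Virasoro algebra with $c=26$. When time is curved, the truth of this statement depends on the representations from which the string states are built. The basic example is the WZW model on the covering group of ${\rm SU}(1,1)$, where Balog et al.\ \cite{BOFW} found physical states of negative norm.

A bound on the spin in terms of the level was proposed as a remedy in \cite{PM} and studied by Hwang \cite{H1,H2}. Evans, Gaberdiel and Perry \cite{EGP,talk} gave a complete proof that it removes the ghosts. Maldacena and Ooguri \cite{MO} extended the theorem to the spectrally flowed sectors first considered in \cite{HHRS}. Supersymmetric and BRST versions of that extension are due to Pakman \cite{P} and to Asano and Natsuume \cite{AN}. In the converse direction, explicit ghosts are known in unflowed discrete representations which violate the bound \cite{BOFW,PM,EGP}.

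These theorems all rest on the result of Dixon, Peskin and Lykken \cite{DPL} that the coset by the time-like current is unitary. They therefore require a unitary base representation and a level $k>2$, and the latter restriction is still imposed for this reason \cite{MRS}. However, the mass-shell condition selects only part of each coset module, so unitarity of the whole coset might be more than is needed.

We show that it is, and determine by how much. For $k>2$ we classify the ghost-free sectors of positive internal weight. The known list turns out to be complete for two or more units of spectral flow, while for one unit there is a further family with non-unitary base representations. For $0<k<2$ we prove that ghost-free winding sectors exist if and only if
\begin{equation}\label{levels}
k\in\{\tfrac12,\tfrac23,\tfrac34,\ldots\}\cup\{1\}\cup\{\ldots,\tfrac65,\tfrac54,\tfrac43\}.
\end{equation}

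The proof uses a light-like current as well as the time-like one. A light-like approach was tried in \cite{H1} and was left in \cite{talk} as a possibility facing technical difficulties. Our version uses the inverse Hamiltonian reduction of Semikhatov and Adamovi\'c \cite{SA}. The associated relation between affine and Virasoro \emph{characters} is known \cite{SA,CR}. What we prove is a relation between \emph{signatures} for the ${\rm SU}(1,1)$ inner product, valid in an explicit range of grades. The use of signatures to count ghosts goes back to Frenkel, Garland and Zuckerman \cite{FGZ}.

\section{WZW models and strings}

We consider one chiral half of the string, in the conventions of \cite{MO}. (The level of \cite{talk} is our $k/2$, and its spin is our $-j$.) The currents $J^3$ and $J^\pm=J^1\pm iJ^2$ obey $(J^a_n)^\dagger=J^a_{-n}$ for $a=1,2,3$, and
\begin{equation}
[J^3_n,J^3_l]=-\tfrac k2n\delta_{n+l},\quad
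[J^3_n,J^\pm_l]=\pm J^\pm_{n+l},\quad
[J^+_n,J^-_l]=-2J^3_{n+l}+kn\delta_{n+l}.
\end{equation}
Throughout $k>0$, so that exactly one current is time-like, and $k\ne2$, so that the Sugawara generators exist. Their central charge is $3k/(k-2)$.

\subsection{Base representations}

A \emph{base representation} $V$ is any irreducible representation of the zero modes with a non-degenerate invariant Hermitian form and a basis of $J^3_0$ eigenvectors $|m\rangle$ with real $m$. These \emph{charges} lie in a single class $\alpha+\Z$. The Casimir $Q=(J^1_0)^2+(J^2_0)^2-(J^3_0)^2$ equals $-j(j-1)$, where the \emph{spin} $j$ is real or lies in $\frac12+i\mathbb R$. We set
\[
\jb=\tfrac12+|{\rm Re}\,j-\tfrac12|,\qquad \Delta_j=-\frac{j(j-1)}{k-2}.
\]
On vectors of spin $j$, the operator $J^-_0J^+_0$ at charge $m$ and the operator $J_0^+J_0^-$ at charge $m+1$ both equal
\begin{equation}\label{ratio}
(m+j)(m+1-j).
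\end{equation}
Thus $V$ is one of the following:
\begin{itemize}
\item \emph{dense}, containing every charge in $\alpha+\Z$, with $\alpha\notin\pm j+\Z$;
\item $D^+_j$, with charges $j,j+1,\ldots$ and $2j\notin\{0,-1,-2,\ldots\}$, or its conjugate $D^-_j$;
\item finite-dimensional.
\end{itemize}
The unitary ones are the principal and complementary series, $D_j^\pm$ with $j>0$, and the trivial representation. For dense $V$ and for $D^+_j$ we choose the sign of the form so that $|m\rangle$ has positive norm for large $m$.

Acting freely on $V$ with the negative modes gives the \emph{induced module}. Its quotient by the radical of the form is the irreducible module $\V$. We write $\V_{N,m}$ for the subspace of grade $N$ and charge $m$.

Grade $N$ of the induced module is $F_N\otimes V$, where $F_N$ is a finite-dimensional representation of the zero modes with charges $|n|\le N$, the values $\pm N$ occurring once each. We shall use the standard fact \cite{Ko} that tensoring a module of spin $j$ with a finite-dimensional module produces only the spins $j+n$, where $n$ runs over the charges of the latter. If $V$ contains all the charges $m-n$, then on the charge-$m$ subspace of $F_N\otimes V$ these spins occur with the multiplicities of the charges of $F_N$. Indeed, the characteristic polynomial of $Q$ is polynomial in $m$, and for lowest-weight Verma modules the claim follows from the usual filtration of the tensor product.

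\subsection{Spectral flow and physical states}

The flowed module $\sigma^w\V$, $w\in\Z$, is the space $\V$ with the currents replaced by $J^\pm_{n\mp w}$ and $J^3_n+\frac12kw\delta_n$. Grades and charges will always refer to the original currents on $\V$.

If $V$ has a vector of highest charge $-j$, this vector becomes a base vector of lowest charge $k/2-j$ after one unit of flow. Using this identification repeatedly, together with charge conjugation, we lose nothing by assuming that
\begin{center}
$w\ge0$ and $V$ is dense or $D^+_j$;\quad or \quad $w=0$ and $V$ is finite-dimensional.
\end{center}

The internal theory is unitary, so it decomposes into unitary irreducible Virasoro modules of central charge $26-3k/(k-2)$. Let $M$ be such a module, with highest weight
\[
h>0 .
\]
We call $\sigma^w\V\otimes M$ a \emph{sector}. The mass-shell condition fixes the total grade of a state of charge $m$ to be
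\begin{equation}\label{shell}
N(m)=1-h-\Delta_j+wm+\tfrac14kw^2 .
\end{equation}
We consider only sectors where it can be met: $N(m)\in\Z$ for $m\in\alpha+\Z$, and $N(m)\ge0$ if $w=0$. The overall sign of the form is a convention, so a sector is called \emph{ghost-free} if the form is semi-definite on its physical states.

\subsection{Beyond the spin-level restriction}

Let $R$, the \emph{radial module}, be the irreducible Virasoro module with central charge and highest weight
\begin{equation}\label{radial}
c_k=1+\frac{6(k-1)^2}{k-2},\qquad
h_j=\Delta_j+\frac k4=\frac{(k-1)^2-(2j-1)^2}{4(k-2)} .
\end{equation}
These are the values given by Drinfeld-Sokolov reduction. We have $c_k\ge25$ for $k>2$ and $c_k\le1$ for $k<2$. By the classification of unitary Virasoro modules \cite{FQS}, $R$ is unitary in exactly the following cases:
\begin{itemize}
\item $k>2$ and $h_j\ge0$;
\item $k=1$ and $j$ is real;
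\item $k=2-u/v$ for integers $u,v\ge2$ with $|u-v|=1$, and $\pm(2j-1)=r-su/v$ for integers $1\le r<u$, $1\le s<v$.
\end{itemize}
The last two give the levels (\ref{levels}). For $k>2$ and unitary $D^+_j$, the condition $h_j\ge0$ is the usual spin-level restriction $j\le k/2$.

Our first result is a no-ghost theorem in which neither $V$ nor the coset need be unitary.

\begin{theorem}\label{new}
Suppose that $w=1$, that $R$ is unitary, and that
\begin{equation}\label{thr}
h+h_j>\tfrac k2+\jb .
\end{equation}
Then the sector is ghost-free. Modulo null states, its physical states of total grade $N$ are as numerous as the states of grade $N$ in $R\otimes M$.
\end{theorem}

The next two results show how far the no-ghost theorem can be taken.

\begin{theorem}\label{above}
For $k>2$ a sector is ghost-free if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $V$ is unitary and $h_j\ge0$;
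\item[(ii)] $V$ is unitary, $w=0$ and $\Delta_j+h=1$;
\item[(iii)] $w=1$, $h_j\geq 0$ and (\ref{thr}) holds.
\end{enumerate}
\end{theorem}

The sufficiency of (i) is the theorem of \cite{EGP,MO}, and in case (ii) the only physical states are ground states.

\begin{theorem}\label{below}
Let $0<k<2$ and $w\ge1$. If a sector is ghost-free, then $R$ is unitary and either $w=1$ or $(k,w)=(\frac12,2)$. Conversely, every such sector is ghost-free when $h$ is large enough. Condition (\ref{thr}) suffices for $w=1$, and $h>\frac98$ suffices for $(k,w)=(\frac12,2)$.
\end{theorem}

\section{The no-ghost theorem}

\subsection{Skeleton of the proof}

For a graded Hermitian space with $n^+_N$ positive and $n^-_N$ negative directions at grade $N$, define
\[
\sig=\sum_N(n_N^++\epsilon\, n_N^-)\,q^N,\qquad \epsilon^2=1 .
\]
This series ignores the radical and is multiplicative under tensor products. Put $\varphi=\prod_{n\ge1}(1-q^n)$.

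The charge-$m$ subspace of $\V$ is the product of a Fock space of the time-like oscillators $J^3_n$ and a \emph{coset module} $C_m$, consisting of the vectors killed by $J^3_n$ for $n>0$. Hence
\begin{equation}\label{split}
\sig\Big(\bigoplus_N\V_{N,m}\Big)=\sig(C_m)\prod_{n\ge1}(1-\epsilon q^n)^{-1}.
\end{equation}
The coset Virasoro generators $L^C_n$ are unaffected by spectral flow. They have central charge $c_C=2+6/(k-2)$, and at grade $N$ we have $L_0^C=\Delta_j+m^2/k+N$.

The proof has three steps.
\begin{enumerate}
\item[\bf(a)] Using the time-like current, we reduce the problem to the positivity of $C_m$ up to grade $N(m)$.
\item[\bf(b)] Using a light-like current, we show that $\sig(C_m)=\sig(R)/\varphi$ at all grades below $m+1-\jb$.
\item[\bf(c)] We locate the first negative-norm states beyond this range and compare their grade with $N(m)$.
\end{enumerate}

Recall that a Virasoro Verma module with $c>1$ and positive highest weight is positive-definite \cite{KR}. Suppose that a module with $c>1$ has a non-degenerate form, finite-dimensional grades and positive weights. By taking orthogonal complements grade by grade, it is then an orthogonal sum of Verma modules, each positive- or negative-definite. Its primary states are therefore counted, with their signs, by $\varphi\cdot\sig$.

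\subsection{The time-like direction}

Let $\mu=m+kw/2$. At charge $m$ the sector is $\mathcal F_\mu\otimes Z$, where $\mathcal F_\mu$ is a time-like Fock space whose ground state has weight $-\mu^2/k$, and $Z=C_m\otimes M$ has $c=25$. Every primary of $Z$ of weight $1+\mu^2/k$, tensored with that ground state, is physical. We call these states \emph{transverse}.

We use the Goddard-Thorn argument in the form given in section 2.2 of \cite{EGP}: \emph{if $\mu\ne0$ and $Z$ is a sum of $c=25$ Verma modules with positive highest weights, then every physical state is a transverse state plus a null state.} Only weights of $Z$ up to $1+\mu^2/k$ enter this statement.

\begin{lemma}\label{time}
(1) If $C_m$ is positive-definite up to grade $N(m)$, the physical states of charge $m$ have non-negative norm. Modulo null states they are counted by the coefficient of $q^{N(m)}$ in $\varphi\,\sig(C_m)\sig(M)$.

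(2) If $\Delta_j+m^2/k>0$ and $C_m$ contains states of both signs at grades at most $N(m)$, there are physical states of both signs.
\end{lemma}

\begin{proof}
(1) The space $Z$ is positive-definite up to weight $1+\mu^2/k\geq1$. Suppose its lowest weight were not positive. As $h>0$, a lowest state $v$ of $C_m$ would have negative weight, and $L^C_{-1}v\otimes|h\rangle$ would have negative norm and weight at most $1$. This is impossible. So in the relevant range $Z$ is a sum of positive Verma modules with positive highest weights, and the quoted result applies if $\mu\ne0$. If $\mu=0$, the mass-shell condition leaves no room for a time-like oscillator, and every physical state is transverse.

(2) All weights of $C_m$ and $Z$ are positive, so the transverse states are counted with their signs by the coefficient of $q^{N(m)}$ in $\varphi\,\sig(C_m)\sig(M)$.

If $k>2$ then $c_C>1$. Hence $\varphi\,\sig(C_m)$ has non-negative coefficients, and both $1$ and $\epsilon$ occur at orders at most $N(m)$. Every coefficient of $\sig(M)$ is positive because $h>0$, and the claim follows.

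If $k<2$ then $M$ has central charge greater than $26$, so $\varphi\,\sig(M)=1$. We therefore need states of both signs in $C_m$ at grade $N(m)$ itself. These exist because, under $L^C_0$ and $L^C_{\pm1}$, the space $C_m$ is an orthogonal sum of infinite lowest-weight representations, each of definite sign.
\end{proof}

\subsection{The light-like direction}

\begin{proposition}
Let $V$ be dense or $D^+_j$, and let $m\in\alpha+\Z$. The series $\sig(C_m)$ and $\sig(R)/\varphi$ agree at every order $q^N$ with $N<m+1-\jb$.
\end{proposition}

We first show that the signature does not depend on $m$ in this range. We then compute the Gram matrix with the light-cone momentum formally inverted. Since that momentum is not invertible on $\V$, a final counting argument is needed to transfer the result.

\paragraph{Independence of the charge.}
By (\ref{ratio}), the eigenvalues of $T=J_0^-J_0^+$ on $\V_{N,m}$, and of $J^+_0J^-_0$ on $\V_{N,m+1}$, are among
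\begin{equation}\label{eig}
(m+j+n)(m+1-j-n),\qquad |n|\le N .
\end{equation}
For $N<m+1-\jb$ both factors have positive real part, so no eigenvalue lies in $(-\infty,0]$. Thus $J^+_0:\V_{N,m}\to\V_{N,m+1}$ is bijective. It pulls the form back to $\langle\,\cdot\,,T\,\cdot\,\rangle$, which is joined to the original form by the non-degenerate Hermitian forms $\langle\,\cdot\,,(1-t+tT)\,\cdot\,\rangle$, $0\le t\le1$. Hence, for fixed $N$, the numbers $\nu_\pm$ of positive and negative directions in $\V_{N,m}$ are the same for all $m>N+\jb-1$.

\paragraph{Inverting the light-cone momentum.}
Put $K_n=J^3_n+J^1_n$, $\bar K_n=J^3_n-J^1_n$ and $Y_n=J^2_n$. Together with the Sugawara generators and the constants, $K_n$ and $Y_n$ span a Lie algebra $\A$, with
\begin{equation}\label{alg}
\begin{gathered}
{}[K_n,K_l]=0,\qquad [Y_n,K_l]=iK_{n+l},\qquad [Y_n,Y_l]=\tfrac k2n\delta_{n+l},\\
[L_n,K_l]=-lK_{n+l},\qquad [L_n,Y_l]=-lY_{n+l}.
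\end{gathered}
\end{equation}
Note that $[K_n,\bar K_l]=-2iY_{n+l}-kn\delta_{n+l}$ also lies in $\A$.

Let $\U$ be the enveloping algebra of the zero modes with $Q$ set equal to $-j(j-1)$. Let $\W$ be the algebra generated by Hermitian elements $p^{\pm1}$ and $y_0$ with $[y_0,p]=ip$. The assignment
\[
K_0=p,\qquad Y_0=y_0,\qquad \bar K_0=p^{-1}(y_0^2-iy_0-Q)
\]
respects the relations and adjoints. It embeds $\U$ in $\W$, because $\U$ is spanned by the monomials $K_0^aY_0^b$ and $\bar K_0^{a+1}Y_0^b$ with $a,b\ge0$, whose images are independent. For any $\beta\in\W$ we have $\beta p^r\in\U$ when $r$ is large.

We compare two representations of $\A$. Each is a free right $\W$-module with a $\W$-valued Hermitian form. In each, grade zero is $\W$ itself, with $\langle\beta,\gamma\rangle=\beta^\dagger\gamma$ and the zero modes acting from the left.

The first is $\HH_1=\bigoplus_NF_N\otimes\W$, the induced module with $\W$ in place of $V$. At grade $N$, in a basis of monomials in $J^3_{-n}$ and $J^\pm_{-n}$, it has a Gram matrix $G$ of size $d=\dim F_N$ with entries in $\U$. The same matrix, acting on $\C^d\otimes V$, gives the form on $F_N\otimes V$.

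The second, $\HH_2$, is the product of $\W$ with two other factors. One is the Verma module with parameters (\ref{radial}) and generators $L^R_n$. The other is the Fock space of oscillators
\[
[y_n,x_l]=i\delta_{n+l},\quad [x_n,x_l]=[y_n,y_l]=0,\quad x_n^\dagger=x_{-n},\quad y_n^\dagger=y_{-n}\qquad(n,l\ne0).
\]
On $\HH_2$ define
\begin{equation}\label{free}
\begin{gathered}
\sum_nK_ne^{-in\theta}=p\,\exp\sum_{n\ne0}x_ne^{-in\theta},\qquad
Y_n=y_n+\tfrac{ik}4nx_n,\\
L_n=L^R_n+\Lambda_n+\xi_n-\tfrac k4\delta_n,\qquad
\Lambda_n=i\sum_l l:\!x_ly_{n-l}\!:\,,\qquad \xi_n=-iny_n-\tfrac k4n^2x_n .
\end{gathered}
\end{equation}
This is part of the realization of \cite{SA}, written so that each mode is visibly adjoint to the opposite mode. The symbol $x_0$ always has coefficient zero, and all sums are finite on any given vector.

Let us verify (\ref{alg}). The $\Lambda_n$ form a Virasoro algebra with $c=2$, and
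\[
[\Lambda_n,x_l]=-(n+l)x_{n+l},\qquad[\Lambda_n,y_l]=-ly_{n+l}.
\]
It follows that $[\Lambda_n,K_l]=-(n+l)K_{n+l}$ and $[\Lambda_n,Y_l]=-lY_{n+l}$. We also have $[y_n,K_l]=iK_{n+l}$, $[\xi_n,K_l]=nK_{n+l}$ and $[\xi_n,Y_l]=0$, and (\ref{alg}) follows. Finally,
\[
[\Lambda_n,\xi_l]-[\Lambda_l,\xi_n]=(n-l)\xi_{n+l},\qquad [\xi_n,\xi_l]=-\tfrac k2n^3\delta_{n+l}.
\]
So the $L_n$ form a Virasoro algebra with central charge $c_k+2-6k=3k/(k-2)$. At grade zero $K_0=p$, $Y_0=y_0$ and $L_0=h_j-k/4=\Delta_j$, just as in $\HH_1$.

The Gram matrix $G_0$ of $\HH_2$ at grade $N$ is a matrix of numbers, again of size $d$. Each pair $x_{-n},y_{-n}$ amounts to one positive and one negative oscillator. Hence the numbers $g_\pm$ of positive and negative eigenvalues of $G_0$ are given by
\begin{equation}\label{g}
g_++\epsilon g_-=\text{coefficient of $q^N$ in }\ \frac{\sig(R)}{\varphi}\prod_{n\ge1}(1-\epsilon q^n)^{-1}.
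\end{equation}

\begin{lemma}\label{span}
Each of $\HH_1$ and $\HH_2$ is spanned by monomials in $L_{-n},Y_{-n},K_{-n}$ $(n>0)$ acting on grade zero.
\end{lemma}

\begin{proof}
Let $X$ be the span in question, which is an $\A$-submodule. At each grade $K_0$ is $p$ plus a commuting nilpotent operator, so it is injective. It also maps $X$ onto $X$. Indeed $K_0\,a\beta=a\,p\beta+[K_0,a]\beta$ for a monomial $a$ and $\beta\in\W$, and repeated commutation with $K_0$ eventually kills $a$. Therefore
\begin{equation}\label{divide}
K_0\eta\in X\quad\Longrightarrow\quad\eta\in X .
\end{equation}

Set $\Phi_n=\bar K_n$ on $\HH_1$ and $\Phi_n=nx_n$ on $\HH_2$. In both cases $[K_l,\Phi_n]\in\A$, and
\begin{equation}\label{sum}
\sum_l:\!K_l\Phi_{n-l}\!:v\in X\qquad\text{for all }v\in X.
\end{equation}
For $\HH_1$ this follows from the Sugawara formula, which expresses the sum through $L$ and $Y$. For $\HH_2$ the sum is $nK_nv$. Only finitely many terms of (\ref{sum}) are non-zero, and modulo $X$ the ordering within each term is immaterial.

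Suppose that some $\Phi_n$ does not preserve $X$. Take $v\in X$ of least grade with $\Phi_nv\notin X$ for some $n$, and take the largest such $n$. The terms of (\ref{sum}) with $l<0$ lie in $X$ by the choice of $n$. Those with $l>0$ lie in $X$ because $K_lv$ has lower grade than $v$. Hence $K_0\Phi_nv\in X$, which contradicts (\ref{divide}).

In $\HH_1$ the space $X$ is thus stable under all the currents. In $\HH_2$ it is stable under the $x_n$, and then by (\ref{free}) under the $y_n$ and the $L^R_n$. In either case it is the whole space.
\end{proof}

Let $P_1$ and $P_2$ be the matrices over $\W$ which express the grade-$N$ monomials of Lemma \ref{span}, acting on $1\in\W$, in the bases of $\HH_1$ and $\HH_2$. The inner products of these states are fixed by $\A$ and its action at grade zero, so $P_1^\dagger GP_1=P_2^\dagger G_0P_2$. By the lemma, $P_1$ and $P_2$ have right inverses $P_1'$ and $P_2'$. For large $r$ the matrices $B=P_2P_1'p^r$ and $B'=P_1P_2'p^r$ have entries in $\U$, and
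\begin{equation}\label{cong}
K_0^rGK_0^r=B^\dagger G_0B,\qquad K_0^rG_0K_0^r=B'^\dagger GB' .
\end{equation}
These are identities over $\U$, so they hold as operator identities on $\C^d\otimes V$.

\paragraph{Counting.}
Choose $b\ge N$ such that $K_0^r$ and all entries of $B$ and $B'$ change the charge by at most $b$. Let $I$ be a set of $t$ consecutive large charges. Let $I'$ and $I''$ be obtained by adding $b$ and $2b$ charges at each end. The corresponding subspaces $V_I\subset V_{I'}$ of $V$ are positive-definite. Also $K_0^r$ is injective on $V_I$, as one sees from the component of highest charge.

Let $\Omega$ be the part of $F_N\otimes V$ with total charge in $I''$. It contains $\C^d\otimes V_{I'}$, has dimension $d(t+4b)$, and has $(t+4b)\nu_\pm$ positive and negative directions.

On $\C^d\otimes V_I$ the form $K_0^rG_0K_0^r$ has $tg_\pm$ positive and negative directions. By the second identity in (\ref{cong}) it is pulled back from $\Omega$. Hence
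\[
tg_\pm\le(t+4b)\nu_\pm .
\]
The subspace $\C^d\otimes K_0^rV_I$ has codimension $4bd$ in $\Omega$. By the first identity, its form is pulled back from the form $G_0$ on $\C^d\otimes V_{I'}$. Hence
\[
(t+4b)\nu_\pm-4bd\le(t+2b)g_\pm .
\]
Letting $t\to\infty$ gives $\nu_\pm=g_\pm$. With (\ref{split}) and (\ref{g}), this proves the Proposition. \qed

\medskip
No genericity of $k$ or $j$ was assumed, so the result applies at the minimal-model points. As a check, take $|m\rangle$ of unit norm and project the two states $J^\pm_{-1}J^\mp_0|m\rangle$ onto $C_m$. Direct calculation gives the Gram determinant
\[
\frac{4(k-2)^2}{k}\,h_j\,(m-j)(m+j-1)(m+j)(m+1-j),
\]
which for $m>\jb$ has the sign of $h_j$ on both sides of $k=2$.

\begin{proof}[Proof of Theorem \ref{new}]
For $w=1$, equation (\ref{shell}) reads $N(m)=m+1+k/2-h-h_j$. So (\ref{thr}) says exactly that $N(m)<m+1-\jb$. By the Proposition, $C_m$ is positive-definite up to grade $N(m)$ for every $m$. By Lemma \ref{time}(1) there are no ghosts, and the physical states are counted by $\sig(R)\sig(M)$.
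\end{proof}

\subsection{The levels $k>2$}

Suppose that $V$ is infinite-dimensional and not unitary. Then (\ref{ratio}) is negative for some charge, so $j$ is real and $\jb>\frac12$. Translating that charge by integers, we find an integer strictly between $m+1-\jb$ and $m+\jb$ for every $m\in\alpha+\Z$. Moreover $m+1-\jb\notin\Z$. For dense $V$ this is part of the definition, and for $D^+_j$ it holds because $j<0$ and $2j\notin\Z$. Thus
\begin{equation}\label{ell}
\ell(m)=\lceil m+1-\jb\,\rceil\qquad\text{satisfies}\qquad m+1-\jb<\ell(m)<m+\jb .
\end{equation}
The next lemma shows that in this case the range in the Proposition cannot be enlarged.

\begin{lemma}\label{first}
Let $k>2$, $h_j\ge0$ and $\ell=\ell(m)\ge1$, with $V$ as above. Then $\V$ contains vectors of spin $\jb+\ell$ and of both signs at grade $\ell$, and $C_m$ contains a negative-norm state at grade $\ell$.
\end{lemma}

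\begin{proof}
Call a vector of grade $n$ \emph{extremal} if it has spin $\jb+n$. Since $\jb>\frac12$, this value of $Q$ differs from those of the spins $\jb+n'$ with $-n\le n'<n$. In particular it does not occur at lower grades.

We claim that the radical of the induced module has no extremal vector. Otherwise take one, $\eta$, of least grade $n$; necessarily $n\ge1$. For $l>0$ the vector $J^a_l\eta$ lies in the radical at grade $n-l$, and involves only the spins $\jb+n$ and $\jb+n\pm1$. It can be non-zero only if $l=1$ and the radical has an extremal vector at grade $n-1$, which is excluded. So all positive modes kill $\eta$, and the Sugawara formula gives it weight $\Delta_{\jb+n}$. For $k>2$ this is less than $\Delta_j$, whereas the weight of $\eta$ is $\Delta_j+n$. This proves the claim.

At grade $\ell$ and charge $m+1$ the extremal spin occurs exactly once in the induced module. It therefore occurs exactly once in $\V_{\ell,m+1}$, on a vector $\eta$ which is orthogonal to the other spins and has non-zero norm. By (\ref{eig}) and (\ref{ell}), the map $J^-_0:\V_{\ell,m+1}\to\V_{\ell,m}$ is bijective, and $J_0^+J_0^-$ is negative on $\eta$ while all its other eigenvalues are positive. So $\eta$ and $J^-_0\eta$ have opposite signs, which is the first assertion.

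Now apply the homotopy used in the Proposition to the orthogonal complement of $\eta$. It shows that the signatures of $\V_{\ell,m}$ and $\V_{\ell,m+1}$ differ by exactly one change of sign. The Proposition covers $\V_{\ell,m+1}$, and also all lower grades at charge $m$. By (\ref{split}),
\[
\sig(C_m)=\sig(R)/\varphi\pm(\epsilon-1)q^\ell+O(q^{\ell+1}).
\]
As $R$ is unitary, the first term contains no $\epsilon$. The number of negative directions cannot be $-1$, so the sign is $+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
If $w=0$ and $N(m)=0$, the physical states form $V\otimes|h\rangle$, which is definite exactly when $V$ is unitary. We exclude this case from now on, so that $N(m)\ge1$ for large $m$.

Suppose that $V$ is finite-dimensional, with highest charge $s$. Then $w=0$, and $s>0$ by (\ref{shell}), so none of (i)--(iii) holds. Write $N=N(m)$. The state $(J^+_{-1})^N|s\rangle\otimes|h\rangle$ is physical, and its norm is $N!\prod_{n=0}^{N-1}(k+2s+n)$ times that of $|s\rangle$. Applying $J^-_0$ gives another physical state and multiplies the norm by $-2(s+N)$. So there are ghosts. We may now take $V$ to be infinite-dimensional.

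\emph{Sufficiency.} Case (iii) is Theorem \ref{new}. In case (i) every $C_m$ is positive-definite \cite{DPL}, and Lemma \ref{time}(1) applies. For completeness, the Proposition gives a short version of the deformation argument of \cite{DPL} which covers all unitary $V$. If $h_j>0$ then $G_0$ is non-degenerate, so the induced module has no radical at large charge. Since $J^+_0$ is injective on the induced module, it has no radical at all. This remains true as $k$ increases, so the signature can be computed as $k\to\infty$. There the $J^a_{-n}/\sqrt k$ become free oscillators, with only $J^3_{-n}$ negative, and (\ref{split}) shows that $C_m$ is positive. The case $h_j=0$ follows by continuity in $k$.

\emph{Necessity.} If $h_j<0$ then $R$ has a negative-norm state at grade one. By the Proposition so does $C_m$ for large $m$, while its grade zero is positive. Lemma \ref{time}(2) gives ghosts.

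It remains to treat $h_j\ge0$ with $V$ not unitary. If $w\ge2$, then $N(m)\ge\ell(m)$ for large $m$. The same is true if $w=1$ and (\ref{thr}) fails. In both cases Lemmas \ref{first} and \ref{time}(2) give ghosts.

If $w=0$, choose $m$ with $\ell(m)=N(m)$. The $L_n$ commute with $Q$, so those with $n>0$ kill every extremal vector. The two extremal vectors of Lemma \ref{first}, tensored with $|h\rangle$, are therefore physical states of opposite sign.
\end{proof}

\subsection{The levels $k<2$}

Here the obstruction to higher winding comes from the coset Virasoro algebra. Write $c_C=13-6(\tau+\tau^{-1})$ with $\tau>1$. Then $\tau$ increases with $k$, and $\tau=2$ at $k=\frac12$. For a Verma module of highest weight $a$, the Kac determinant \cite{KR} at grade $n$ is a positive multiple of
\[
\mathcal D_n=\prod_{rs\le n}(a-a_{r,s})^{P(n-rs)},\qquad
a_{r,s}=\frac{(r\tau-s)^2-(\tau-1)^2}{4\tau},
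\]
where $P$ counts partitions. For $\tau\ge2$ and $n\ge2$ the largest zero is $a_{n,1}$, the next is $a_{n-1,1}$, and all others are strictly smaller. The following argument is of the kind used in \cite{FQS}.

\begin{lemma}\label{kac}
If $\tau\ge2$, $n\ge2$, $a>0$ and $a_{n-1,1}\le a<a_{n,1}$, the Verma module has a negative-norm state at grade $n$.
\end{lemma}

\begin{proof}
For $a>0$ the operator $L_1L_{-1}$ has positive eigenvalues, and grade $n$ is the orthogonal direct sum of $\ker L_1$ and the image of $L_{-1}$. So the determinant of the form on $\ker L_1$ is a positive continuous multiple of the polynomial $\mathcal D_n/\mathcal D_{n-1}$. In this polynomial $a-a_{n,1}$ has exponent one, and $a-a_{n-1,1}$ has exponent $P(1)-P(0)=0$. All other factors are positive, so the determinant is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
If $R$ is not unitary, it has a negative-norm state at some fixed grade. So does $C_m$ for large $m$, by the Proposition. As $N(m)\to\infty$, Lemma \ref{time}(2) gives ghosts. Hence $R$ must be unitary, and in particular $k\ge\frac12$.

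The state $|m\rangle\in C_m$ is primary, with weight $a=\Delta_j+m^2/k$. For large $m$, Lemma \ref{kac} provides a negative-norm descendant at grade
\[
n=\frac{2m}{\sqrt{k\tau}}+O(1).
\]
Since $N(m)=wm+O(1)$, there are ghosts whenever $w>2/\sqrt{k\tau}$. Now $k\tau>1$ for $k>\frac12$, and $k\tau=1$ at $k=\frac12$. This leaves only $w=1$ and $(k,w)=(\frac12,2)$.

The converse for $w=1$ is Theorem \ref{new}. So let $k=\frac12$ and $w=2$. Then $R$ is trivial, $j\in\{\frac14,\frac34\}$, $\Delta_j=-\frac18$ and $c_C=-2$; this is the coset familiar from the $\beta\gamma$ system \cite{LMRS}. For $h>\frac98$ we have
\[
N(m)=2m+\tfrac{13}8-h<2m+\tfrac12 .
\]
If $N(m)\ge0$ then $m>-\frac14$, so $|m\rangle$ has positive norm by the Proposition. Its weight $2m^2-\frac18$ exceeds $a_{n,1}=\frac18((2n-1)^2-1)$ for $1\le n\le N(m)$. Its $L^C$ descendants therefore form a positive-definite Verma module up to grade $N(m)$.

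It remains to see that these states exhaust $C_m$. The operator $J^+_0$ is injective on $\V$. For dense $V$ this follows from (\ref{eig}). For $D^+_j$ it holds because $2j\notin\Z$, so that each grade is a sum of modules $D^+_{j+n}$. Hence $\dim\V_{N,m}$ is at most its value at large $m$, which by the Proposition is the coefficient of $q^N$ in $\varphi^{-2}$. The Verma module and the time-like oscillators already supply this many states. So $C_m$ is positive-definite up to grade $N(m)$, and Lemma \ref{time}(1) applies.
\end{proof}

\subsection{Fermionic strings}

Let $k>2$ now denote the level of the decoupled bosonic currents. Let $M$ be a unitary irreducible Neveu-Schwarz module with $h>0$, chosen so that the total central charge is $15$. A sector is $\sigma^w\V\otimes\Psi\otimes M$, where $\Psi$ is the NS Fock space of three fermions, which spectral flow merely relabels. Physical states are superconformal primaries of weight $\frac12$. The total grade is then $N'(m)=N(m)-\frac12$, which we assume to lie in $\frac12\Z$.

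\begin{theorem}
An NS sector with $w\ge1$ is ghost-free if and only if $h_j\ge0$ and either $V$ is unitary, or $w=1$ and $\lfloor N'(m)\rfloor<m+1-\jb$. The last condition does not depend on $m$.
\end{theorem}

\begin{proof}
The total current $J^3$ and its superpartner form a time-like free superfield. At total charge $\mu=m+kw/2$, the sector is the product of its Fock space with $Z=S_\mu\otimes M$. Here $S_\mu$ is the supersymmetric coset module, with $c=3+6/(k-2)$. Bosonizing the two space-like fermions gives
\[
S_\mu=\bigoplus_{n\in\Z}C_{m-n}\otimes\mathcal B_n ,
\]
where $n$ is the fermionic charge and each $\mathcal B_n$ is a positive-definite Fock space. NS Verma modules with $c>\frac32$ and positive highest weight are positive-definite. Section 3 of \cite{EGP} proves the NS form of the Goddard-Thorn statement quoted before Lemma \ref{time}.

States of $Z$ up to the on-shell weight involve each $C_{m'}$ only at grades at most $N'(m')$. Under the stated conditions these grades are positive-definite, by the Proposition or by case (i) of Theorem \ref{above}. The proof of Lemma \ref{time}(1) then applies, with the supercurrent mode $G_{-1/2}$ in place of $L^C_{-1}$.

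If the conditions fail, the Proposition or Lemma \ref{first} shows that for large $m$ the module $C_m$ has states of both signs at grades at most $N'(m)$. The weights of $S_\mu$ are bounded below by $\mu^2/(k-2)-w\mu$ plus a constant, so they are positive for large $\mu$. Thus $S_\mu$ contains a positive and a negative NS Verma module whose products with $M$ begin at or below the on-shell weight. The primaries in each product are counted by the character of $M$, which is non-zero at every grade in $\frac12\Z_{\ge0}$ because $h>0$. Hence there are physical states of both signs.
\end{proof}

\subsection{Ghost-free sectors}

Theorem \ref{new} gives three kinds of sector which lie outside the earlier theorems. In each, $w=1$ and $h$ obeys (\ref{thr}).

For $k>2$, the base can be any non-unitary dense or lowest-weight representation with $1-k/2\le j\le k/2$. By Theorem \ref{above}, the threshold (\ref{thr}) is exact for these.

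At $k=1$ the WZW model has $c=-3$ and the internal theory has $c=29$. Every real spin is allowed, and the radial excitations form a $c=1$ module of weight $(j-\frac12)^2$.

At the other levels (\ref{levels}), the radial excitations form a module of a unitary minimal model. For example, $k=\frac54$ with an internal theory of $c=31$ gives the Ising model, although the coset has $c_C=-6$.

\section{Comments}

By Theorems \ref{above} and \ref{below}, a single ghost-free sector with $w\ge3$ forces $k>2$, a unitary base representation, and the spin-level restriction. The usual assumptions are therefore consequences of the absence of ghosts once strings of arbitrary winding are admitted. For the same reason, the new sectors acquire ghosts under further spectral flow. Our results concern free strings, sector by sector, and we do not claim that the new sectors can be assembled into a modular invariant or interacting theory.

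Some cases remain outside the classification. We have assumed $h>0$, which omits the Virasoro family of the internal identity operator, and we have not treated the Ramond sector. For $k<2$ we have determined which levels, spins and windings $w\ge1$ can be ghost-free, but not the smallest permissible $h$ in each case, and we have left aside $w=0$.

It would be interesting to know whether the discrete series (\ref{levels}) describes a single long string whose radial direction is replaced by a minimal model.

\end{document}
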